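\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\de}{\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Information and entropy on the energy sphere]{Information and Entropy for the Kac Evolution on the Sphere: the Optimal Constant and the Factor Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Kac system of $M$ particles interacts with a reservoir of $N$ particles at fixed total energy. Bonetto, Han and Loss bounded the information and the entropy of the system by $2p(t)+M/N$ times their initial values, where $p(t)$ is the constant known for a Maxwellian reservoir. We compute the optimal constant for the information, for all particle numbers and times, over all collision laws with a given rate of energy exchange. No assumption on the initial state is needed. As $N\to\infty$ with $M\ge2$ fixed, this constant tends to $2p-p^2$, so the factor two is necessary. For the entropy we remove the factor two. The best constant is $p+(1-p)\,\Theta(M/(M+N))$, uniformly in all parameters.
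\end{abstract}

\maketitle

\section{Introduction}

Kac's model \cite{kac} describes a spatially homogeneous gas of particles with one-dimensional velocities, in which randomly chosen pairs redistribute their energy. Its spectral gap is bounded below uniformly in the number of particles \cite{Jan,CCL}. The rate of entropy production, in contrast, can be as small as the inverse of that number, see \cite{villani,amit} and, for the exact value, \cite{GWX}. Fast decay of entropy is recovered when a small system is coupled to a thermostat \cite{BLV} or to a large reservoir \cite{BGLR,BHL}. This paper concerns the last situation.

Let $M\ge1$, $N\ge2$ and $n=M+N$. We write $x=(\mathbf v,\mathbf w)\in V\oplus W=\R^M\oplus\R^N$ for the velocities of the system and of the reservoir. The master equation is $\partial_tF=\cL F$, with
\[
\cL F=\sum_{i<j}c_{ij}\int_{-\pi}^{\pi}\big(F\circ r_{ij}(\theta)^{-1}-F\big)\,\nu(\de\theta).
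\]
Here $r_{ij}(\theta)$ rotates the $(i,j)$ plane by the angle $\theta$. The rate $c_{ij}$ equals $\lambda_S/(M-1)$ within the system, $\lambda_R/(N-1)$ within the reservoir, and $\mu/N$ between the two. Throughout, $\nu$ is a probability measure such that
\begin{equation}\label{eq:nu}
\int\sin\theta\cos\theta\,\nu(\de\theta)=0 .
\end{equation}
We set
\[
\mu_\nu=\mu\int\sin^2\theta\,\nu(\de\theta),\qquad \tau=\frac{\mu_\nu t}{N},\qquad p(t)=\frac Mn+\frac Nn\,e^{-n\tau}.
\]

Suppose first that the evolution takes place on $\R^n$ and that the reservoir starts in a Maxwellian state. Then the entropy of the system relative to the Maxwellian contracts by the factor $p(t)$ \cite{BGLR}, and so does its information \cite{BHL}. Hauger \cite{Hauger} extended both facts to velocities in higher dimension.

Kac's original model lives on the energy sphere. Since its radius does not affect the inequalities below, we use the unit sphere $\Sp^{n-1}$, with uniform probability measure $\sigma$. For a probability density $F$ let
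\[
S(F)=\int F\log F\,\de\sigma,\qquad I(F)=4\int|\nabla\sqrt F|^2\,\de\sigma .
\]
The state of the system is the average $\cN F$ of $F$ over the rotations of $\mathbf w$. The reservoir is in equilibrium if $\cN F=F$. The estimate that we improve is the following.

\begin{theorem}[{\cite[Theorem 1.7 and Corollary 1.8]{BHL}}]\label{thm:BHL}
If $\cN F=F$, then
\[
I(\cN e^{\cL t}F)\le\Big[2p(t)+\frac MN\Big]I(F),\qquad
S(\cN e^{\cL t}F)\le\Big[2p(t)+\frac MN\Big]S(F).
\]
\end{theorem}

(The exponential is printed as $e^{-\mu t}$ in \cite{BHL}. The sum rule used there gives $e^{-n\tau}$, and some dependence on $\nu$ is needed because nothing decays for $\nu=\delta_0$.) The authors of \cite{BHL} point out that the estimate is not sharp at $t=0$. It is also about twice the Maxwellian bound, however large the reservoir is.

Our first result gives the best constant for the information. For $M\ge2$ put
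\[
C_I(t)=1-\frac{N(N-1)}{n(n-1)}\Big[1-\frac{2(n-1)}{n-2}\,e^{-n\tau}+\frac n{n-2}\,e^{-2(n-1)\tau}\Big],
\]
and for $M=1$ put $C_I(t)=p(t)+(1-p(t))/N$. The extremal collision laws are
\[
\nu_s=(1-s)\delta_0+\tfrac s2\big(\delta_{\pi/2}+\delta_{-\pi/2}\big),\qquad 0\le s\le1 .
\]
Since $\mu_{\nu_s}=s\mu$, they realize every possible value of $\mu_\nu$.

\begin{theorem}\label{thm:info}
For every probability density $F$ on $\Sp^{n-1}$ and every $t\ge0$,
\[
I(\cN e^{\cL t}F)\le C_I(t)\,I(F).
\]
For $\nu=\nu_s$ and all values of $s,t,M,N,\lambda_S,\lambda_R,\mu$, the constant cannot be lowered, even if one assumes that $\cN F=F$.
\end{theorem}

\begin{corollary}\label{cor}
Every probability density satisfies $S(\cN e^{\cL t}F)\le C_I(t)S(F)$.
\end{corollary}

One has $C_I(0)=1$ and $C_I\le\min(1,2p)$. For fixed $M\ge2$ and $N\to\infty$, the constant tends to $2e^{-\mu_\nu t}-e^{-2\mu_\nu t}$. So the factor two in Theorem \ref{thm:BHL} is a real feature of the information. Our second result shows that the entropy behaves differently.

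\begin{theorem}\label{thm:ent}
If $\cN F=F$, then for every $t\ge0$
\[
S(\cN e^{\cL t}F)\le\Big[p(t)+200\,\big(1-p(t)\big)\frac MN\Big]S(F).
\]
\end{theorem}

Let $C_S(t)$ be the smallest constant that can replace the bracket, for the given $\nu$ and the given rates. Both terms of the bracket are needed.

\begin{proposition}\label{prop:lower}
{\rm(a)} For $\nu=\nu_s$ one has $C_S(t)\ge p(t)+(1-p(t))\frac M{n-1}$.

{\rm(b)} For every $\nu$ one has $C_S(t)\ge p(t)-o(1)$ as $M/N\to0$, uniformly in $t$, in $\nu$ and in the rates.
\end{proposition}

Thus, for each collision law, the best entropy constant tends to the thermostat value $e^{-\mu_\nu t}$ as $M/N\to0$. The Maxwellian inequality itself is false on the sphere. Since $C_S\le1$, the largest excess $C_S-p$ at given $\mu_\nu$ lies between $(1-p)M/n$ and $201(1-p)M/n$, for all $M$, $N$ and $t$.

\begin{remark}
For $0<s<1$ the measure $\nu_s$ is a weak limit of smooth even densities with the same $\mu_\nu$. By lower semicontinuity of $I$ and $S$, restricting to smooth collision laws does not improve the worst-case constants. We do not study how $C_S(t)$ tends to zero as $t\to\infty$ for one fixed ergodic $\nu$.
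\end{remark}

\begin{remark}
The number $200$ is not optimal. We expect the lower bound in Proposition \ref{prop:lower}(a) to be the exact worst-case entropy constant. Corollary \ref{cor} confirms this for $M=1$, and for all $M$ in the limit $t\to\infty$. We have not proved it in general.
\end{remark}

The upper bound in Theorem \ref{thm:info} starts from the same inequality as \cite{BHL}, which goes back to Carlen, Lieb and Loss \cite{CLL}. That pairs of coordinates govern this inequality is known from \cite{BCLM}, see also \cite{CS}. We add a two-particle sum rule, which evaluates the quartic terms discarded in \cite{BHL}, and a family of asymptotic extremizers.

By Theorem \ref{thm:info}, Theorem \ref{thm:ent} cannot be obtained by integrating a bound on $I$ along the heat flow. We follow instead the plan of \cite{BGLR}, which combines a singular value decomposition, a one-particle estimate and a Brascamp--Lieb inequality. The main work is to prove spherical versions of the last two, with relative errors $O(1/N)$ and $O(M/N)$. For this we use a diffusion on the ball whose noise is Euclidean rather than spherical. Approximate subadditivity on the sphere without the factor two was studied before by Einav \cite{Einav2}, under additional assumptions on the density.

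Section \ref{sec:info} contains the proofs of Theorem \ref{thm:info} and Corollary \ref{cor}. The two entropy inequalities are derived in Section \ref{sec:marg}. Theorem \ref{thm:ent} and Proposition \ref{prop:lower} are proved in Section \ref{sec:ent}. The longer computations are in the appendices.

\section{Proof of Theorem \ref{thm:info}}\label{sec:info}

For a subspace $E$ let $P_E$ be the orthogonal projection onto $E$, and let $F_E$ be the conditional expectation of $F$ given $P_Ex$. In particular $\cN F=F_V$.

Let $R_t$ be the random rotation that starts at the identity and jumps from $R$ to $r_{ij}(\theta)R$ at rate $c_{ij}\nu(\de\theta)$. Then $e^{\cL t}F=\E[F\circ R_t^{-1}]$. With $V_t=R_t^{-1}V$ we have $\cN(F\circ R_t^{-1})=F_{V_t}\circ R_t^{-1}$, so convexity gives
\begin{equation}\label{eq:convex}
I(\cN e^{\cL t}F)\le\E\,I(F_{V_t}),\qquad S(\cN e^{\cL t}F)\le\E\,S(F_{V_t}).
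\end{equation}

The first ingredient is \cite[Lemma 4.1]{BHL}. We recall the short proof.

\begin{lemma}\label{lem:hor}
Let $F$ be smooth and positive, and let $Q=P_{E^\perp}$. Then
\[
I(F_E)\le\int\frac{|x\wedge\nabla F|^2-|Qx\wedge Q\nabla F|^2}{F}\,\de\sigma .
\]
\end{lemma}

\begin{proof}
The function $F_E$ is the average of $F$ over the group $O(E^\perp)$, and its gradient is normal to the orbits. Hence $\nabla F_E$ is the group average of the normal component $\nabla^\perp F$. Schwarz's inequality gives $I(F_E)\le\int|\nabla^\perp F|^2/F$. The component of $\nabla F$ along the orbit has length $|Qx\wedge Q\nabla F|/|Qx|$. Finally $|Qx|\le1$ and $|\nabla F|=|x\wedge\nabla F|$.
\end{proof}

The second ingredient is a sum rule, proved in Appendix \ref{app:sum}. Put marks on some of the particles, and let particles $i$ and $j$ exchange their marks at rate $c_{ij}\int\sin^2\theta\,\nu(\de\theta)$. Let $p_i(t)$ be the probability that a mark started at $i$ is in the system at time $t$. Let $q_{ij}(t)$ be the probability that marks started at $i$ and $j$ are both in the reservoir.

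\begin{lemma}\label{lem:sum}
For all $x,\xi\in\R^n$,
\begin{align}
\E|P_VR_t\xi|^2&=\sum_ip_i(t)\,\xi_i^2,\label{eq:sum1}\\
\E|P_WR_tx\wedge P_WR_t\xi|^2&=\sum_{i<j}q_{ij}(t)\,(x_i\xi_j-x_j\xi_i)^2 .\label{eq:sum2}
\end{align}
Moreover $p_i(t)=p(t)$ for $i\le M$, and $q_{ij}(t)\ge q_{12}(t)=1-C_I(t)$ for all $i<j$.
\end{lemma}

For smooth positive $F$, the inequality in Theorem \ref{thm:info} follows from \eqref{eq:convex}, Lemma \ref{lem:hor} with $E=V_t$, and \eqref{eq:sum2}. For general $F$ we apply it to $e^{u\Delta}F$ and let $u\to0$, using $I(e^{u\Delta}F)\le I(F)$ and lower semicontinuity. Corollary \ref{cor} follows as in \cite{BHL}, because $S(F)=\int_0^\infty I(e^{u\Delta}F)\,\de u$ and $e^{u\Delta}$ commutes with $\cN e^{\cL t}$.

We turn to optimality. The heat flow preserves the condition $\cN F=F$. Hence, in this class too, a constant valid for $I$ is valid for $S$. The case $M=1$ therefore follows from Proposition \ref{prop:lower}(a).

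Let $M\ge2$ and $\nu=\nu_s$. Then $R_t$ is a signed permutation matrix, and the underlying permutation is that of the marks. Write
\[
(x_1,x_2)=\sqrt{1-\varrho}\,(\cos\vartheta,\sin\vartheta),\qquad \vartheta_0=\pi/6,\qquad z=(\cos\vartheta_0,\sin\vartheta_0,0,\dots,0).
\]
Fix $\chi\in C_c^\infty(\R)$ with $\int\chi^2=1$ and $\chi(0)\ne0$. Let $F_\varepsilon$ be the probability density proportional to
\[
\chi\big((\vartheta-\vartheta_0)/\varepsilon\big)^2\,\chi\big(\varrho/\varepsilon^{3/2}\big)^2 .
\]
It satisfies $\cN F_\varepsilon=F_\varepsilon$, and its support shrinks to $z$ as $\varepsilon\to0$. Under $\sigma$ the angle $\vartheta$ is uniform and independent of $\varrho$, whose density is proportional to $\varrho^{(n-4)/2}$. The two gradients are orthogonal, with $|\nabla\vartheta|^2=(1-\varrho)^{-1}$ and $|\nabla\varrho|^2\le4\varrho$. So the variable $\varrho$ contributes only $O(\varepsilon^{-3/2})$ to the information, and
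\begin{equation}\label{eq:IFe}
\varepsilon^2I(F_\varepsilon)\to4\int(\chi')^2 .
\end{equation}

For a signed permutation $R$ let $G_R=\cN(F_\varepsilon\circ R^{-1})$. Since $z_1>z_2>0$, the point $P_VRz$ determines $P_VRe_1$ and $P_VRe_2$, where $e_i$ are the coordinate vectors. It therefore determines $G_R$. Moreover $\mathbf v$ is close to $P_VRz$ on the support of $G_R$. For small $\varepsilon$, any two of the finitely many $G_R$ are thus equal or have disjoint supports, and
\[
I(\cN e^{\cL t}F_\varepsilon)=\E\,I(G_{R_t}).
\]

Suppose that $Re_i\in V$ for $i=1$ or $i=2$. Then $\phi(x)=\frac12(x\cdot Re_i-z_i)^2$ depends on $\mathbf v$ only. Integration by parts and Schwarz's inequality give
\[
I(G_R)\ge\frac{\big(\int G_R\,\Delta\phi\big)^2}{\int G_R|\nabla\phi|^2}
=\frac{\big(\int F_\varepsilon\,[1-x_i^2-(n-1)x_i(x_i-z_i)]\big)^2}{\int F_\varepsilon\,(1-x_i^2)(x_i-z_i)^2}.
\]
On the support of $F_\varepsilon$ we have $|x_i-z_i|=\sqrt{1-z_i^2}\,|\vartheta-\vartheta_0|+O(\varepsilon^{3/2})$. Hence the right side equals $(1+o(1))\big/\big(\varepsilon^2\int u^2\chi(u)^2\de u\big)$.

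The event just considered has probability $1-q_{12}(t)=C_I(t)$. Together with \eqref{eq:IFe} this yields
\[
\liminf_{\varepsilon\to0}\frac{I(\cN e^{\cL t}F_\varepsilon)}{I(F_\varepsilon)}\ge\frac{C_I(t)}{4\int(\chi')^2\int u^2\chi^2}.
\]
The denominator tends to $1$ as $\chi$ approaches a centered Gaussian. \qed

\section{Entropy of marginals in few variables}\label{sec:marg}

In this section $F$ is a probability density of finite entropy on $\Sp^{d-1}$. We write $S=S(F)$ and $S_E=S(F_E)$, and a list of vectors in the subscript stands for its span.

We shall use the chain rule in the following form. Let $E_0\subset E$ and condition on $P_{E_0}x$. This produces a density on a sphere in $E_0^\perp$, and $S_E-S_{E_0}$ is the mean entropy of its marginal on $E\ominus E_0$.

\begin{proposition}\label{prop:BL}
Let $U\subset\R^d$ have dimension $m$, with $d\ge43m$. Let $E$ be a random subspace of $U$ such that $\E P_E=pP_U$. Then
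\[
\E\,S_E\le\Big[p+22(1-p)\frac md\Big]S_U .
\]
\end{proposition}

For Gaussian measure the bracket is $p$, by the geometric Brascamp--Lieb inequality.

Under $\sigma$, the vector $P_Ux$ has the law $\sigma_m$ on the unit ball of $U$ with density proportional to $(1-|z|^2)^\beta$, where
\[
\beta=\frac{d-m-2}2\ge\frac{20}{43}\,d\ge20m .
\]
On the ball, $\nabla$ denotes the \emph{Euclidean} gradient. Let $H^1$ be the space of locally Sobolev functions $\psi$ with $\psi,\nabla\psi\in L^2(\sigma_m)$. Since $\beta>1$, truncation and a cutoff near the boundary show that smooth functions of compact support are dense in $H^1$. For $\sqrt F\in H^1$ put
\[
J_E(F)=4\int|P_E\nabla\sqrt F|^2\,\de\sigma_m,\qquad J(F)=J_U(F).
\]
The key estimate, proved in Appendix \ref{app:key}, is the following.

\begin{lemma}\label{lem:key}
Let $\beta\ge20m$, and let $E\subset U$ have codimension $l$ in $U$. If $\sqrt F\in H^1$, then $\sqrt{F_E}\in H^1$ and
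\[
J(F_E)\le\Big(1+\frac{9l}\beta\Big)J_E(F)+\frac{10m}\beta\,J_{U\ominus E}(F).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:BL}]
We may assume that $F=F_U$. By truncation and lower semicontinuity of the entropy, we may also assume that $F$ is bounded above and away from zero.

Let $F^u$, $u\ge0$, be the evolution of $F$ under the Markov semigroup of the Dirichlet form $\int|\nabla\psi|^2\de\sigma_m$ on $H^1$. For $u>0$ it belongs to $H^1$ and obeys the same bounds as $F$. It tends to $1$ in $L^2$ as $u\to\infty$. Hence $S=\int_0^\infty J(F^u)\,\de u$.

The marginal $F^u_E$ does not solve a closed equation. However, $\log F^u_E\in H^1$ by Lemma \ref{lem:key}. Its gradient lies in $E$ and depends only on $P_Ez$. Schwarz's inequality and Lemma \ref{lem:key} therefore give
\begin{align*}
-\frac{\de}{\de u}S(F^u_E)&=\int\nabla F^u\cdot\nabla\log F^u_E\,\de\sigma_m\le\tfrac12J_E(F^u)+\tfrac12J(F^u_E)\\
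&\le J_E(F^u)+\frac{5l}\beta J(F^u)+\frac{5m}\beta J_{U\ominus E}(F^u).
\end{align*}
Now $\E J_E=pJ$, $\E J_{U\ominus E}=(1-p)J$ and $\E\,l=(1-p)m$. The expectation of the last line is thus $[p+10(1-p)m/\beta]\,J(F^u)$. We integrate over $u$ and use $10/\beta\le22/d$.
\end{proof}

Next we consider a single rotation between a particle and the reservoir. Let $e,f$ be orthonormal, let $a,b\ge0$ with $a^2+b^2=1$, and put $S_\pm=S_{ae\pm bf}$. We need errors that vanish with $b$. For small $b$ they are supplied by the next lemma, proved in Appendix \ref{app:small}.

\begin{lemma}\label{lem:small}
If $d\ge3$ and $b^2\le1/5$, then
\[
\tfrac12(S_++S_-)\le\Big(a^2+\frac{4b^2}{d+2}\Big)S_{e,f}.
\]
\end{lemma}

The following estimate plays the role that Nelson's inequality has in \cite{BGLR}.

\begin{lemma}\label{lem:one}
Let $F$ be invariant under $O(W_0)$, where $\dim W_0=K\ge86$. If $e\perp W_0$ and $f\in W_0$, then
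\[
S-S_{ae+bf}\ge\Big(1-\frac{176}K\Big)\big[a^2(S-S_e)+b^2S\big].
\]
\end{lemma}

\begin{proof}
We first show, without using the invariance, that
\begin{equation}\label{eq:planar}
\tfrac12(S_++S_-)\le\Big(a^2+\frac{176\,b^2}d\Big)S_e+2(S_{e,f}-S_e).
\end{equation}
For $b^2\le1/5$ this follows from Lemma \ref{lem:small}. In the other cases we apply Proposition \ref{prop:BL} with $U=\operatorname{span}(e,f)$ and $p=1/2$.

If $1/5\le b^2\le1/2$, give each of the lines spanned by $ae\pm bf$ the probability $1/(4a^2)$, and give the remaining probability to the line of $f$. This yields
\[
\tfrac12(S_++S_-)\le a^2(1+44/d)\,S_{e,f},
\]
which implies \eqref{eq:planar} because $a^2\le4b^2$.

If $b^2\ge1/2$, use the probabilities $1/(4b^2)$, and give the remaining probability to the line of $e$. This yields
\[
\tfrac12(S_++S_-)+(b^2-a^2)S_e\le b^2(1+44/d)\,S_{e,f},
\]
which again implies \eqref{eq:planar}.

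We now use the invariance. It gives $S_+=S_-$, and it shows that $S_{e,f}$ is the same for all unit vectors $f\in W_0$. By \cite[Theorem 2]{CLL}, the entropies of the marginals of a density on a sphere along orthonormal directions add up to at most twice its entropy. Apply this conditionally on $x\cdot e$, with a basis of $W_0$. The result is $K(S_{e,f}-S_e)\le2(S-S_e)$. Therefore \eqref{eq:planar} gives
\[
S-S_+\ge\Big(1-\frac4K\Big)(S-S_e)+\Big(1-\frac{176}d\Big)b^2S_e .
\]
The lemma follows, since $d\ge K$ and $(S-S_e)+b^2S_e=a^2(S-S_e)+b^2S$.
\end{proof}

\section{Proof of Theorem \ref{thm:ent} and Proposition \ref{prop:lower}}\label{sec:ent}

For the theorem we may assume that $S=S(F)$ is finite. We may also assume that $N\ge200M$, since otherwise the bracket is at least $1$. Put $D(E)=S-S_E$.

Fix a realization of $V_t$. The singular value decomposition of $P_V:V_t\to V$, chosen measurably, gives an orthonormal basis of $V_t$ of the form
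\[
u_i=a_ie_i+b_if_i,\qquad a_i,b_i\ge0,\qquad i=1,\dots,M .
\]
Here $e_1,\dots,e_M$ is an orthonormal basis of $V$, depending on $V_t$, and $f_1,\dots,f_M$ are orthonormal in $W$.

We replace the $u_i$ one at a time. Let $E_0$ be spanned by $u_{i+1},\dots,u_M$ and some of $e_1,\dots,e_{i-1}$, and let $W_0=W\ominus\operatorname{span}(f_{i+1},\dots,f_M)$. Both $e_i$ and $W_0$ are orthogonal to $E_0$. Since $F$ depends only on $\mathbf v$, its conditional densities given $P_{E_0}x$ are invariant under $O(W_0)$. Also $\dim W_0\ge N-M\ge\frac{199}{200}N$. Lemma \ref{lem:one} and the chain rule give
\[
D(E_0+\R u_i)\ge\Big(1-\frac{177}N\Big)\big[a_i^2\,D(E_0+\R e_i)+b_i^2\,D(E_0)\big].
\]

Given $V_t$, let $E\subset V$ be the span of a random subset of the $e_i$, in which each $e_i$ is included independently with probability $a_i^2$. Applying the last inequality for $i=1,\dots,M$, we obtain
\begin{equation}\label{eq:reduce}
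\E\,D(V_t)\ge\Big(1-\frac{177M}N\Big)\E\,D(E).
\end{equation}
Now $\E[P_E\,|\,V_t]=\sum_ia_i^2\,e_i\otimes e_i=P_VP_{V_t}P_V$. By \eqref{eq:sum1} it follows that $\E P_E=p(t)P_V$. Since $S_V=S$, Proposition \ref{prop:BL} gives
\[
\E\,D(E)\ge\big(1-p(t)\big)\Big(1-\frac{22M}N\Big)S .
\]
With \eqref{eq:reduce} we get $\E\,D(V_t)\ge(1-p(t))(1-200M/N)\,S$. By \eqref{eq:convex} this proves Theorem \ref{thm:ent}. \qed

\begin{proof}[Proof of Proposition \ref{prop:lower}]
(a) As in \cite{CLL}, we put almost all the energy on one particle. Let $z=(1,0,\dots,0)$, let $F$ be the normalized indicator of the cap $|x-z|\le\varepsilon$, and put $L=\log(1/\varepsilon)$. Then $S(F)=(n-1)L+O(1)$ as $\varepsilon\to0$.

With probability $p(t)$ we have $R_tz\in V$, and then $\cN(F\circ R_t^{-1})$ is a rotated copy of $F$. Otherwise $R_tz\in W$. In that case $\cN(F\circ R_t^{-1})$ is supported in $\{|\mathbf v|\le\varepsilon\}$, so its entropy is at least $ML-O(1)$.

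The entropy of a mixture of $j$ densities is at least their mean entropy minus $\log j$. Since $R_t$ takes finitely many values,
\[
S(\cN e^{\cL t}F)\ge\big[p(t)(n-1)+(1-p(t))M\big]L-O(1).
\]
Now let $\varepsilon\to0$.

(b) Fix $\alpha,\lambda\in(0,1)$ and let $F$ be the normalized indicator of $\{v_1^2\ge\alpha\}$. Then $S(F)=-\frac n2\log(1-\alpha)+o(n)$. By \eqref{eq:sum1}, the mean of $|\mathbf v|^2$ under $\cN e^{\cL t}F$ is at least $\alpha p(t)$.

Writing a standard Gaussian vector in polar coordinates and applying Jensen's inequality to its squared radius, we find $\int e^{\lambda n|\mathbf v|^2/2}\de\sigma\le(1-\lambda)^{-M/2}$. The Gibbs variational principle gives
\[
S(\cN e^{\cL t}F)\ge\tfrac n2\lambda\alpha\,p(t)+\tfrac M2\log(1-\lambda).
\]
Divide by $S(F)$ and let $M/N\to0$, then $\lambda\to1$ and $\alpha\to0$.
\end{proof}

\appendix
\section{Proofs of Lemmas \ref{lem:key} and \ref{lem:small}}

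\subsection{Proof of Lemma \ref{lem:key}}\label{app:key}
We begin with an inequality of Hardy type.

\begin{lemma}\label{lem:hardy}
Let $\gamma\ge20k$. On the unit ball of $\R^k$ put
\[
r=1-|x|^2,\qquad X=\frac{\gamma|x|^2}r-\frac k2,\qquad H=\frac{X^2}{X+k}.
\]
Then $X\le H+k$, and every Lipschitz function $h$ satisfies
\[
\int\frac Hr\,h^2\,r^\gamma\,\de x\le\int\Big(\frac2\gamma|\nabla h|^2+2h^2\Big)r^\gamma\,\de x .
\]
\end{lemma}

\begin{proof}
Let $\alpha=X/(X+k)\le1$ and $u=X+k/2\ge0$. Then $X=H+k\alpha\le H+k$. Note that $1/r=1+u/\gamma$ and $x\cdot\nabla u=2u/r$. Expanding $\int|\nabla h-\gamma\alpha hx/r|^2r^\gamma\ge0$ and integrating by parts, we get
\[
\frac1\gamma\int|\nabla h|^2r^\gamma\ge\int\frac{h^2}r\Big[2X\alpha-u\alpha^2-\frac{2u\alpha}\gamma-\frac{2ku}{r(X+k)^2}\Big]r^\gamma .
\]
We have $X\alpha=H$, $u\alpha^2\le H$ and $2ku\le(X+k)^2$. So the bracket is at least $H-1-3u/\gamma$. Since $u/\gamma\le\frac H{20}+\frac1{10}$, it is at least $\frac{17}{20}H-\frac{13}{10}$. For the same reason $\frac1r\le\frac{11}{10}+\frac H{20r}$. The bracket divided by $r$ is therefore at least $\frac{3H}{4r}-\frac32$, and the claim follows.
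\end{proof}

Let $k=\dim E=m-l$. The cases $k=0$ and $l=0$ are trivial. Write $z=(x,y)\in E\oplus(U\ominus E)$. We denote by $\av\cdot$ the conditional expectation given $x$. Integrals and norms refer to $\sigma_m$. We shall prove that
\begin{equation}\label{eq:goal}
\big\|\nabla\av{\psi^2}^{1/2}\big\|^2\le\Big(1+\frac{9l}\beta\Big)\|\nabla_x\psi\|^2+\frac{10m}\beta\|\nabla_y\psi\|^2
\end{equation}
for smooth $\psi$ of compact support. The map $\psi\mapsto\av{\psi^2}^{1/2}$ is continuous in $L^2$, so density and weak compactness extend \eqref{eq:goal} to $H^1$. The lemma is the case $\psi=\sqrt F$.

\smallskip
\emph{Step 1: notation.} Put $r=1-|x|^2$, $\rho=r-|y|^2$ and $\gamma=\beta+l/2$. The density of $x$ is proportional to $r^\gamma$. The conditional density of $y$ is a constant multiple of $\rho^\beta r^{-\gamma}$. Let $X$ and $H$ be as in Lemma \ref{lem:hardy}, and set
\[
Y=\frac{\beta|y|^2}\rho-\frac l2=\frac{\beta r}\rho-\gamma,\qquad G=\frac{Y^2}{Y+l}.
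\]
Given $x$, the ratio $\rho/r$ has the law $\mathrm{Beta}(\beta+1,l/2)$. Hence $\av Y=0$ and $\av{Y^2}=\frac{\gamma l}{2(\beta-1)}\le l$. Differentiating the conditional density, we obtain
\begin{equation}\label{eq:diff}
\nabla\av g=\av{\nabla_xg}-\frac{2x}r\av{Yg}.
\end{equation}

In the spirit of Rothaus \cite{Rothaus}, we separate the mean from the fluctuation. Let $\varphi=\psi-\av\psi$ and $h=\av{\varphi^2}^{1/2}$. The function $h$ is Lipschitz, being the square root of a nonnegative smooth function of compact support. Put
\[
T_0=\|\nabla\av\psi\|^2,\qquad T=\|\nabla h\|^2,\qquad B=\|\nabla_y\psi\|^2=\|\nabla_y\varphi\|^2 .
\]
Since $\av{\psi^2}=\av\psi^2+h^2$, the left side of \eqref{eq:goal} is at most $T_0+T$.

\smallskip
\emph{Step 2: three weighted bounds.} We claim that
\begin{equation}\label{eq:three}
\int\frac{\varphi^2}r\le\frac B{2\beta},\qquad\int\frac{G\varphi^2}r\le\frac{3B}\beta,\qquad\int\frac{H\varphi^2}r\le\frac{2T+B}\beta .
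\end{equation}
The Hessian of $-\beta\log\rho$ in $y$ is at least $2\beta/r$. The variance inequality of \cite{BL} gives $\av{\varphi^2}\le\frac r{2\beta}\av{|\nabla_y\varphi|^2}$, which is the first bound. Lemma \ref{lem:hardy} in the variable $y/\sqrt r$ gives $\av{G\varphi^2}\le\frac{2r}\beta\av{|\nabla_y\varphi|^2}+2\av{\varphi^2}$, whence the second. The third follows from Lemma \ref{lem:hardy} applied to $h$, together with the first.

\smallskip
\emph{Step 3: the fluctuation.} By \eqref{eq:diff} we have $h\nabla h=\av{\varphi\,(\nabla_x\varphi-xY\varphi/r)}$. Schwarz's inequality and an integration by parts give
\[
T\le\Big\|\nabla_x\varphi-\frac{xY}r\varphi\Big\|^2=\|\nabla_x\varphi\|^2+\int\mathcal V\varphi^2 .
\]
There are no boundary terms, since $\beta\ge20$. Using $Y/r=\beta/\rho-\gamma/r$, we compute
\[
\mathcal V=\frac{|x|^2Y^2}{r^2}+\rho^{-\beta}\operatorname{div}_x\Big(\rho^\beta\frac{xY}r\Big)
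=\frac{kY}r+|x|^2\Big[\frac{\gamma(\gamma-2)}{r^2}-\frac{\beta(\beta-2)}{\rho^2}\Big].
\]
We insert $(\beta r/\rho)^2\ge\gamma^2+2\gamma Y$ and $\gamma|x|^2/r=X+k/2$, and get
\[
r\mathcal V\le-2\Big(1-\frac2\beta\Big)XY+\frac{lX+2kY+kl/2}\beta .
\]
Suppose that $X\ge0\ge Y$. Then $|Y|\le\min(l/2,\sqrt{lG})$ and $X\le H+\sqrt{kH}$. Hence
\[
-XY\le\tfrac l2H+\sqrt{lH\cdot kG}\le lH+kG .
\]
By symmetry, $-XY\le lH+kG$ holds for all signs. Since $X\le H+k$ and $Y\le G+l$, we conclude that $r\mathcal V\le2lH+2kG+l$. By \eqref{eq:three},
\begin{equation}\label{eq:T}
T\le\|\nabla_x\varphi\|^2+\frac{4lT+6mB}\beta .
\end{equation}

\smallskip
\emph{Step 4: the cross term.} Since $\av\varphi=0$, \eqref{eq:diff} gives $\av{\nabla_x\varphi}=\frac{2x}r\av{Y\varphi}$. Using $\av{Y^2}\le l$ and \eqref{eq:three}, we find
\[
\|\av{\nabla_x\varphi}\|^2\le\frac{4l}\gamma\int\frac{H+3k/2}r\,\varphi^2\le\frac{4l}{\beta^2}(2T+mB).
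\]
Therefore
\begin{align*}
T_0+\|\nabla_x\varphi\|^2&=\|\nabla_x\psi\|^2-2\int\nabla\av\psi\cdot\av{\nabla_x\varphi}\\
&\le\|\nabla_x\psi\|^2+\frac{4lT_0+2T+mB}\beta .
\end{align*}
Combining this with \eqref{eq:T}, we arrive at
\[
\Big(1-\frac{6l}\beta\Big)(T_0+T)\le\|\nabla_x\psi\|^2+\frac{7m}\beta B .
\]
Since $6l/\beta\le3/10$, this implies \eqref{eq:goal}. \qed

\subsection{Proof of Lemma \ref{lem:small}}\label{app:small}
We compare multipliers on spherical harmonics, a method used by Beckner for the Poisson semigroup \cite{Bec92}. Let $D=d-1$ and $1<\kappa<2$. We use Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{Lieb} in the form given in \cite{Bec93}: if $g=\sum_jY_j$ is the expansion of $g$ in spherical harmonics on $\Sp^D$, then
\begin{equation}\label{eq:HLS}
\sum_j\gamma_j\|Y_j\|_2^2\le\|g\|_\kappa^2,\qquad\gamma_0=1,\qquad\frac{\gamma_{j+1}}{\gamma_j}=\frac{D-D/\kappa+j}{D/\kappa+j}.
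\end{equation}

We may assume that $b>0$. Set
\[
\eta=2b^2\le\frac25,\qquad\alpha=\frac{D-1}4,\qquad\kappa=2-\frac{\alpha\eta}{\alpha+1}=2\Big(a^2+\frac{4b^2}{d+2}\Big).
\]
The angle $\omega$ between $u_\pm=ae\pm bf$ satisfies $\cos\omega=1-\eta$. Let $g_\pm$ be functions on $[-1,1]$, with coefficients $g_{\pm,j}$ in the orthonormal basis of zonal harmonics. The Funk--Hecke formula and Laplace's formula for the Gegenbauer polynomials give
\begin{gather*}
\int g_+(x\cdot u_+)\,g_-(x\cdot u_-)\,\de\sigma=\sum_j\lambda_j\,g_{+,j}\,g_{-,j},\\
\lambda_j=\E(\cos\omega+i\zeta\sin\omega)^j,
\end{gather*}
where $\zeta$ is a coordinate of a uniform point of $\Sp^{D-1}$. We claim that $|\lambda_j|\le\gamma_j$.

The variable $y=1-\zeta^2$ has the law $\mathrm{Beta}(2\alpha,1/2)$, and
\[
(1-\eta y^2)^2-|\cos\omega+i\zeta\sin\omega|^2=\eta y(1-y)\big[2-\eta(1+y+y^2)\big]\ge0 .
\]
Since $\mathrm{Beta}(2\alpha,1/2)$ stochastically dominates $\mathrm{Beta}(2\alpha,1)$, we get
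\[
|\lambda_j|\le m_j:=\frac\alpha{\eta^\alpha}\int_0^\eta(1-z)^jz^{\alpha-1}\,\de z .
\]
Integrate the derivative of $z^\alpha(\eta-z)(1-z)^j$ over $[0,\eta]$ and use $\eta-z\le\eta(1-z)$. This gives $\alpha\eta\,m_j\le(\alpha+1+j\eta)(m_j-m_{j+1})$. With $\delta=D(2-\kappa)/\kappa$ we thus have
\[
\Big(1-\frac{m_{j+1}}{m_j}\Big)^{-1}\le\frac1{2-\kappa}+\frac j\alpha,\qquad
\Big(1-\frac{\gamma_{j+1}}{\gamma_j}\Big)^{-1}=\frac1{2-\kappa}+\frac j\delta .
\]
Now $\delta\le4\alpha\eta/(2-\eta)\le\alpha$ and $m_0=1$. Hence $m_j\le\gamma_j$, which proves the claim.

By Schwarz's inequality and \eqref{eq:HLS},
\[
\int g_+(x\cdot u_+)\,g_-(x\cdot u_-)\,\de\sigma\le\|g_+\|_\kappa\|g_-\|_\kappa .
\]
As before, we may assume that $F$ is bounded above and away from zero. Then $\int(F_{u_+}F_{u_-})^{1/\kappa}\de\sigma\le1$, and the Gibbs variational principle gives
\[
S_{e,f}\ge\frac1\kappa\int F_{e,f}\log(F_{u_+}F_{u_-})\,\de\sigma=\frac{S_++S_-}\kappa .
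\]
This is the assertion. \qed

\section{Proof of Lemma \ref{lem:sum}}\label{app:sum}

Let $s=\int\sin^2\theta\,\nu(\de\theta)$. If a pair of numbers $(A,B)$ is rotated by an angle with law $\nu$, then by \eqref{eq:nu} the new squares have the means $(1-s)A^2+sB^2$ and $sA^2+(1-s)B^2$. These are also the means obtained by exchanging $A$ and $B$ with probability $s$.

On a vector $\xi$, the map $r_{ij}(\theta)$ rotates the pair $(\xi_i,\xi_j)$. On the antisymmetric matrix $\Omega=x\wedge\xi$, it rotates each pair $(\Omega_{ik},\Omega_{jk})$ with $k\ne i,j$. It fixes $\Omega_{ij}$ and all entries whose indices avoid $i$ and $j$. Hence the numbers $\E(R_t\xi)_k^2$ solve the forward equation for one mark, and the numbers $\E(R_tx\wedge R_t\xi)_{kl}^2$ solve the forward equation for two marks. This proves \eqref{eq:sum2} and \eqref{eq:sum1}. The latter is the sum rule of \cite{BGLR}.

In the time variable $\tau$, a single mark leaves the system at rate $N$ and returns at rate $M$. So $p_i(t)=p(t)$ for $i\le M$.

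For two marks, let $Z$ be the number of marks in the reservoir. It is a birth and death chain, with upward rate $(2-Z)(N-Z)$ and downward rate $Z(M-2+Z)$. Such chains are stochastically monotone. The probability that $Z=2$ is therefore smallest when $Z$ starts from its least possible value, that is, $q_{ij}\ge q_{12}$.

If $M\ge2$, the states are $0,1,2$, and the eigenvalues of the generator are $0$, $-n$ and $-2(n-1)$. The function $q_{12}$ vanishes at $\tau=0$ together with its derivative, and it tends to $\frac{N(N-1)}{n(n-1)}$. These three conditions determine it, and they give $q_{12}=1-C_I$.

If $M=1$, the states are $1$ and $2$, with upward rate $N-1$ and downward rate $2$. Hence $q_{12}=\frac{N-1}{N+1}(1-e^{-n\tau})$, which again equals $1-C_I$. \qed

\end{document}
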